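# Optimal Spin-Energy Entanglement of a Broadband Time-Focused Neutron Beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrons entangled in spin and energy have been proposed as probes of quantum materials. A Clauser-Horne-Shimony-Holt (CHSH) witness $S=2\sqrt2\,C=2.40$ has been reported for a MIEZE beam of contrast $C=0.85$, with the energy treated as a two-level system. We remove this assumption and derive the sharp upper bound on $S$ in terms of the contrast and the spectral overlap of the two spin components. We also find the exact entanglement threshold for every log-concave spectrum. At ordinary bandwidths the beam is separable to within a few parts per million. We then design a beamline of static fields, rf flippers and polarizers that approaches the optimum $S=2\sqrt{1+C^2}$ for any finite wavelength band, with no selection of time channels. It gives $2.62$ at $C=0.85$ and violates the classical bound at every nonzero contrast. All results are theoretical.

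*Introduction.*—
Entanglement between the degrees of freedom of one neutron may give scattering experiments direct access to entanglement in a sample [1]. Such beams are usually characterized by a CHSH witness [2], first measured for spin and path in an interferometer [3]. For spin and energy, polarimetry gave $S=2.333\pm0.002$ [4], and later work reached much higher contrast [5]. Related witnesses have been measured on spin-echo instruments [6,7]. Leiner *et al.* [8] extended the test to MIEZE (Modulated IntEnsity with Zero Effort) and found $S=2.40\pm0.02$. Their witness equals $2\sqrt2\,C$, so it needs a contrast above $71\%$.

These spin-energy analyses keep two energy levels, although the spectrum is known to be continuous [9]. In Ref. [8] the levels are 41 peV apart and the beam is about 11 μeV wide. The upper level for one incident energy is then the lower level for another, and no energy measurement can tell which is which. Assuming long individual wave packets does not help, because a stationary beam is fully described by its spectrum [10].

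The resulting states are not covered by existing criteria. They have the symmetry studied by Quesada and Sanpera [11], for which a positive partial transpose does not in general imply separability. The criteria of Ref. [12] require a sharp value of the conserved quantity, which here means a monochromatic beam. The formula of Bernal, Casas and Moreno [13] reduces the CHSH problem to trace norms, which must still be evaluated.

In this work we determine the largest CHSH value that a time-focused beam can have and show how to reach it. The design encodes a qubit in an energy comb, an idea taken from pseudospin, grid-state and modular-variable encodings [14]. Bell violations with highly mixed states are also known in optics [15]. What we add are the sharp bounds, the exact threshold, and a neutron beamline that saturates the bounds despite dispersion.

*Methods.*—
We treat a stationary beam in one dimension with normalized spectrum $f(E)$. As in Ref. [8], the flippers are thin and the magnetic energies are much smaller than $E$. Two rf flippers, RF1 and RF2, at frequencies $\omega_1$ and $\omega_2$ take the incident energy $E$ to $E_\pm=E\pm\Delta/2$, where $\Delta=\hbar\omega_m$ and $\omega_m=2(\omega_2-\omega_1)$.

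Only energies that differ by $\Delta$ are mutually coherent. The beam is therefore a classical mixture of ladders labeled by $\epsilon\in[0,\Delta)$. Let $p_j=f(\epsilon+j\Delta)$, and let $|j\rangle$ have energy $\epsilon+(j-\tfrac12)\Delta$. The state on one ladder is

$$
\rho=\frac12\sum_j p_j\Big[\,|{\uparrow},j{+}1\rangle\langle{\uparrow},j{+}1|+|{\downarrow},j\rangle\langle{\downarrow},j|+C\big(|{\uparrow},j{+}1\rangle\langle{\downarrow},j|+\text{h.c.}\big)\Big]. \tag{1}
$$

Traces include an integral over $\epsilon$, and flight phases are absorbed into the kets $|j\rangle$. The factor $C\in[0,1]$ describes dephasing and imperfect initial polarization. It is the contrast seen by an ideal detector at the time focus. The two-level model keeps a single term of Eq. (1).

The distinguishability of the two spin components in energy is

$$
d=\frac12\int dE\,\big|f(E+\Delta)-f(E)\big| . \tag{2}
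$$

It equals 1 in the two-level model and tends to 0 for a broad, smooth spectrum.

The witness is

$$
S=\langle A_1B_1\rangle+\langle A_1B_2\rangle+\langle A_2B_1\rangle-\langle A_2B_2\rangle . \tag{3}
$$

Here $A_i=\mathbf a_i\cdot\boldsymbol\sigma$ for unit vectors $\mathbf a_i$, and the $B_i$ are arbitrary observables of the longitudinal motion with $-1\le B_i\le1$. Every separable state obeys $|S|\le2$, however many energy levels it occupies.

The proposed beamline is

> polarizer → comb filter → RF1, RF2 → analyzer ($\pm\mathbf a$) → sorter → RF3, RF4 → analyzer ($\pm\mathbf b$) → counter.

The filter and the sorter consist of identical static-field sections separated by fixed spin rotations. Each section produces a Larmor phase $\varphi(E)$, with $|\varphi|=\gamma_nBL/v_n$ at neutron speed $v_n$. We choose the field sign so that $\varphi$ increases with $E$. Neglecting corrections of order $\Delta/E$,

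$$
\varphi(E_\pm)=\varphi(E)\pm\theta/2,\qquad \theta=\omega_m\tau, \tag{4}
$$

where $\tau=\hbar\,d\varphi/dE\propto\lambda^3$ is the spin-echo time of one section.

The filter ends in a polarizer, so its transmission is periodic in $\varphi$, as in a birefringent or Drabkin filter [16]. We denote by $T$ the fraction of the polarized beam that it passes. The usual $\pi/2$ flipper, RF1 and RF2 then prepare Eq. (1) with a comb spectrum.

The first analyzer measures the spin and leaves it in a fixed state, so that it can be reused as a pointer for the energy. The sorter takes this state to $u(\varphi)|{\uparrow}\rangle+v(\varphi)|{\downarrow}\rangle$. RF3 and RF4 are the mirror images of RF2 and RF1 about the time focus, and they undo the energy splitting. The second analyzer thus measures the energy mode in a basis set by $\mathbf b$.

The four count rates for $(\pm\mathbf a,\pm\mathbf b)$ add up to the whole filtered flux, and no time resolution is needed. The separable bound requires only that the first spin setting does not disturb the motion and that instrumental losses are unbiased.

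Let $u_\pm$ and $v_\pm$ be the sorter amplitudes at $E_\pm$, and let a bar denote the average over the filtered spectrum. The correlations between the two analyzers are (Supplemental Material, Sec. A)

$$
X\equiv\langle\sigma_x\sigma_x\rangle=-\langle\sigma_y\sigma_y\rangle=C\,\mathrm{Re}\,\overline{u_+v_-^*},\qquad
Z\equiv\langle\sigma_z\sigma_z\rangle=\overline{|u_+|^2+|v_-|^2}-1 . \tag{5}
$$

The settings $\mathbf a_{1,2}=\hat z,\hat x$ and $\mathbf b_{1,2}\propto Z\hat z\pm X\hat x$ give $S=2\sqrt{X^2+Z^2}$. The settings $\mathbf a_{1,2}=\hat x,\hat y$ and $\mathbf b_{1,2}\propto\hat x\mp\hat y$ give $S=2\sqrt2X$.

With calibrated analyzer axes one can also measure

$$
W=\langle\sigma_x\sigma_x-\sigma_y\sigma_y+\sigma_z\sigma_z\rangle=2X+Z . \tag{6}
$$

Separable states obey $|W|\le1$. We quantify entanglement by the robustness $\mathcal R$ [17], the smallest number for which $\rho+\mathcal R\eta$ is separable for some separable state $\eta$. It obeys $\mathcal R\ge(W-1)/2$.

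*Results.*—
Our first result is that, for every spectrum and every choice of observables in Eq. (3),

$$
|S|\le S_*(C,d)=2\sqrt2\max_{0\le s\le1/2}\Big[d\sqrt{C^2+(1-C^2)s}+\frac2\pi(1-d)\,C\sqrt{1-s}\Big]. \tag{7}
$$

The bound is sharp for every $C$ and every $d>0$ (Sec. B). Its extremes are

$$
S_*(C,0)=\frac{4\sqrt2}{\pi}\,C,\qquad S_*(C,1)=2\sqrt{1+C^2}.
$$

Since $S_*\le2\sqrt2\,[d+2(1-d)/\pi]$, a violation requires $d>0.19$ even at perfect contrast.

The second result concerns the entanglement itself (Sec. C). Every spectrum obeys

$$
\mathcal R\le Cd . \tag{8}
$$

If $f$ is log-concave, the state is entangled if and only if

$$
C>C_*=\inf_{E:\,f(E)>0}\frac{\sqrt{f(E-\Delta)f(E+\Delta)}}{f(E)} . \tag{9}
$$

For a Gaussian of standard deviation $\sigma$, the threshold is $C_*=\exp(-\Delta^2/2\sigma^2)$.

Reference [8] used $\lambda=0.55$ nm, $\Delta\lambda/\lambda\approx0.2\%$ and $\omega_m/2\pi=10$ kHz. Reading the bandwidth as the full width at half maximum of a Gaussian gives $\sigma=4.6$ μeV and $d\approx\Delta/(\sqrt{2\pi}\sigma)=3.6\times10^{-6}$. Hence $\mathcal R<4\times10^{-6}$, and $S_*\approx1.53$ at $C=0.85$, or $1.80$ at $C=1$. These conclusions depend little on the line shape, because $d\le\Delta\max f$ for any single-peaked spectrum. For the Gaussian, $1-C_*=4\times10^{-11}$, so the reported polarization of 96% already makes the state exactly separable.

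This does not contradict the measured fringes. The value 2.40 results from normalizing each correlation to two signal phases half a period apart. The corresponding projectors sum to the identity on two levels, but not on a long ladder. A similar selection effect is known in Franson interferometry [18].

One can instead keep every neutron. The spin outcome $\pm$ and the arrival phase $x=\omega_mt$ have joint density $[1\pm C\cos(\alpha+x)]/4\pi$, where $\alpha$ is the spin phase. Assigning the outcome $\operatorname{sgn}\cos(x-\gamma)$ gives the correlation $(2C/\pi)\cos(\alpha+\gamma)$, and hence exactly $S_*(C,0)$.

The third result is that the proposed beamline closes the gap. Let the source have any spectrum in a band $[\lambda_{\min},\lambda_{\max}]$. The filter and the sorter can be chosen so that, as the number of sections grows (Sec. D),

$$
S\to2\sqrt{1+C^2},\qquad W\to1+2C,\qquad \lim T\ge\frac1{1+(\lambda_{\max}/\lambda_{\min})^3}. \tag{10}
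$$

By Eq. (7), no spectrum and no measurement gives a larger $S$ at the same contrast. The witness $W$ certifies $\mathcal R\to C$, which is all that Eq. (8) allows. For a narrow band $T$ approaches $1/2$, the largest value compatible with $d=1$ for a smooth source (Sec. E). For the triangular 11.6% band of RESEDA [8], $T\approx1/3$.

A few sections already suffice for a violation. Take a band narrow enough that $\theta=\pi$ throughout, but wide enough to contain many comb teeth. With one sorter section and $N$ filter sections (Sec. D),

$$
Z=\cos\frac{\pi}{N+2},\qquad X=\frac C2(1+Z),\qquad T=\frac{N+2}2\tan^2\frac{\pi}{2N+4}. \tag{11}
$$

**Table I.** Values from Eqs. (10) and (11). $W$ and $S$ are evaluated at $C=0.85$, and $S$ uses the better of the two sets of settings.

| Design | $T$ | $W$ | $S$ | $W>1$ for $C$ above | $S>2$ for $C$ above |
|---|---|---|---|---|---|
| $N=1$ | 0.50 | 1.78 | 1.80 | 0.33 | 0.94 |
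| $N=2$ | 0.34 | 2.16 | 2.05 | 0.17 | 0.83 |
| $N=3$ | 0.26 | 2.35 | 2.23 | 0.11 | 0.65 |
| $N=5$ | 0.18 | 2.52 | 2.42 | 0.05 | 0.46 |
| Limit, Eq. (10) | 0.50 | 2.70 | 2.62 | 0 | 0 |

A single filter section costs half the flux and certifies $\mathcal R\ge0.38$, five orders of magnitude above the bound for the unfiltered beam. Three sections lower the required contrast below 71%, and five give $S>2.40$.

The main cost is the condition $\omega_m\tau=\pi$. At $\omega_m/2\pi=4$ MHz and $\lambda=1.5$ nm it requires $\tau=125$ ns, or $0.20$ T m per section. The Larmor phase is then $1.4\times10^5$ rad, so field integrals must be matched at the level of $10^{-6}$. Flight paths must be controlled to well within $v_n/\omega_m\approx10$ μm. A cost of this kind cannot be avoided: if the temporal coherence of the beam vanishes beyond a delay $\tau_c$, any violation requires $\omega_m\tau_c>0.38$ (Sec. E).

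We have not shown that $C=0.85$ can be maintained under these conditions. In Table I, $C$ must include dephasing in the readout, and the filter and analyzers are ideal. Any depolarization in the readout reduces $S$ and $W$ in proportion.

*Conclusion.*—
The spin-energy entanglement of a time-focused beam depends on its spectrum as well as its contrast, and Eqs. (7)–(9) give the sharp limits. A comb filter and a mirrored flipper pair reach the largest allowed CHSH value at any finite bandwidth. Compared with Ref. [8], the witness rises from $2\sqrt2\,C$ to $2\sqrt{1+C^2}$, the contrast threshold disappears, and the two-level assumption is no longer needed. The expression $2\sqrt{1+C^2}$ is familiar for a dephased pair of qubits [19]; here it is reached by a beam spread over arbitrarily many levels. Switching the filter fields off leaves the MIEZE contrast unchanged and removes almost all the entanglement, which offers a control for future measurements on samples.

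## Supplemental Material

### A. Evolution through the readout

An rf flipper at frequency $\omega$ maps $|{\uparrow},E\rangle$ to $|{\downarrow},E-\hbar\omega\rangle$ and $|{\downarrow},E\rangle$ to $|{\uparrow},E+\hbar\omega\rangle$. RF3 at $\omega_2$ followed by RF4 at $\omega_1$ therefore lowers the spin-up component by $\Delta/2$ and raises the spin-down component by $\Delta/2$. Together with the sorter, they act as

$$
\begin{aligned}
|E_+\rangle&\mapsto u_+|{\uparrow},E\rangle+v_+|{\downarrow},E+\Delta\rangle,\\
|E_-\rangle&\mapsto u_-|{\uparrow},E-\Delta\rangle+v_-|{\downarrow},E\rangle .
\end{aligned} \tag{S1}
$$

The counter integrates over time, so only the two terms with final energy $E$ interfere.

To find their relative flight phase, let $L_1$ be the spacing within each flipper pair and $2L_2$ the distance from RF2 to RF3. The two amplitudes have energies $E\mp\hbar\omega_1$ inside each pair and $E_\pm$ between the pairs. With $k(E)$ the wave number, the phase is, up to a constant,

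$$
\Phi=2L_2\,[k(E_+)-k(E_-)]-2L_1\,[k(E+\hbar\omega_1)-k(E-\hbar\omega_1)] .
$$

We expand using $k(E+x)-k(E-x)=k\,[x/E+(x/E)^3/8+\dots]$. The linear terms cancel at every wavelength when $L_2(\omega_2-\omega_1)=L_1\omega_1$, which is the MIEZE focusing condition. The cubic terms are below $10^{-3}$ rad for $\lambda=1.5$ nm, frequencies up to 5 MHz and distances up to 5 m. We neglect them and remove the constant with an rf phase.

The map (S1) does not depend on the setting or outcome of the first analyzer. The count rates are therefore those of a two-spin state, obtained by applying (S1) to the energy mode of Eq. (1) and tracing out the energy. That state is diagonal apart from the element $\frac C2\overline{u_+v_-^*}\,|{\uparrow\uparrow}\rangle\langle{\downarrow\downarrow}|$ and its adjoint. Its populations, in the order $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$, are the averages of $\frac12(|u_+|^2,|v_+|^2,|u_-|^2,|v_-|^2)$. Equation (5) follows.

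Any readout that acts only on the motion, ideal or not, maps separable states to separable two-spin states. A product state with Bloch vectors $\mathbf r$ and $\mathbf r'$ has $|W|=|r_xr'_x-r_yr'_y+r_zr'_z|\le1$. If $\eta$ and $(\rho+\mathcal R\eta)/(1+\mathcal R)$ are both separable, then $W(\rho)\le1+\mathcal R-\mathcal RW(\eta)\le1+2\mathcal R$.

### B. The sharp CHSH bound

*Decomposition into flat spectra.* Write $p_j=\int_0^\infty dh\,\mathbb 1[p_j>h]$. For each $h>0$, the set $\{j:p_j>h\}$ splits into maximal runs of consecutive integers. The beam is therefore a mixture of translates of the normalized states $\rho_\ell$, defined by $p_j=1/\ell$ for $1\le j\le\ell$. Let $w_\ell$ be the total weight of runs of length $\ell$.

Each run has two ends, and

$$
|p_{j+1}-p_j|=\int_0^\infty dh\,\big|\mathbb 1[p_{j+1}>h]-\mathbb 1[p_j>h]\big| .
$$

Summing over $j$ and integrating over $\epsilon$ gives

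$$
\sum_\ell w_\ell=1,\qquad \sum_\ell \frac{w_\ell}{\ell}=d . \tag{S2}
$$

*Reduction to trace norms.* This step is the one used in Ref. [13]. Define $M(\mathbf n)=\mathrm{Tr}_s[(\mathbf n\cdot\boldsymbol\sigma)\rho]$. Write $\mathbf a_1+\mathbf a_2=2\cos\vartheta\,\mathbf n$ and $\mathbf a_1-\mathbf a_2=2\sin\vartheta\,\mathbf n'$, with $\mathbf n$ and $\mathbf n'$ orthonormal. Then

$$
|S|=2\big|\cos\vartheta\,\mathrm{Tr}[M(\mathbf n)B_1]+\sin\vartheta\,\mathrm{Tr}[M(\mathbf n')B_2]\big|\le2\sqrt{\|M(\mathbf n)\|_1^2+\|M(\mathbf n')\|_1^2}. \tag{S3}
$$

Equality holds for $B_1=\operatorname{sgn}M(\mathbf n)$, $B_2=\operatorname{sgn}M(\mathbf n')$ and a suitable $\vartheta$.

For $\rho_\ell$, a diagonal unitary brings $2\ell M(\mathbf n)$ to a tridiagonal matrix $J_\ell$ of size $\ell+1$. Its diagonal is $(-z,0,\dots,0,z)$ with $z=n_z$, and its off-diagonal entries all equal $x=C\sqrt{1-n_z^2}$.

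*The key estimate.* We claim that

$$
\tfrac12\|J_\ell\|_1\le\sqrt{x^2+z^2}+\frac2\pi(\ell-1)\,x . \tag{S4}
$$

For $y>0$, let $F_0=1$, $F_1=y$ and $F_{j+1}=yF_j+x^2F_{j-1}$. The $j\times j$ matrix with zero diagonal and off-diagonal entries $x$ has characteristic polynomial equal to $i^jF_j$ at the point $iy$. When $\det(iy-J_\ell)$ is expanded in the two corner entries, the terms linear in $z$ cancel. This leaves

$$
G_\ell\equiv|\det(iy-J_\ell)|=F_{\ell+1}+z^2F_{\ell-1}.
$$

The $G_\ell$ obey the same recurrence as the $F_j$, starting from $G_1=y^2+x^2+z^2$ and $G_2=yG_1+x^2y$.

Let $\mu=(y+\sqrt{y^2+4x^2})/2$, so that $\mu^2=y\mu+x^2$ and $\mu\ge y$. Then $y\mu=y^2+x^2y/\mu\le G_1$, and so

$$
\mu G_1-G_2=x^2\,(G_1/\mu-y)\ge0 .
$$

Induction with the recurrence now gives $G_\ell\le\mu^{\ell-1}G_1$ for all $\ell$.

We apply the identity $\int_0^\infty\ln(1+\nu^2/y^2)\,dy=\pi|\nu|$ to each eigenvalue $\nu$, as in Coulson's formula [20]:

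$$
\tfrac12\|J_\ell\|_1=\frac1\pi\int_0^\infty\ln\frac{G_\ell}{y^{\ell+1}}\,dy\le\sqrt{x^2+z^2}+\frac{\ell-1}\pi\int_0^\infty\ln\frac\mu y\,dy .
$$

The last integral vanishes for $x=0$. Otherwise the substitution $y=2x\sinh t$ turns it into

$$
-2x\int_0^\infty\ln(1-e^{-2t})\cosh t\,dt=2x\sum_{j\ge1}\frac2{4j^2-1}=2x .
$$

This proves Eq. (S4).

*Optimization.* Set $s=n_z^2$. The triangle inequality, with Eqs. (S2) and (S4), gives $\|M(\mathbf n)\|_1\le g(s)$, where $g$ is the bracket in Eq. (7).

The function $g^2$ is a linear function plus a nonnegative multiple of the geometric mean of two nonnegative linear functions. It is therefore concave. With $s'=n_z'^2$, Eq. (S3) gives $|S|\le2\sqrt2\,g\big((s+s')/2\big)$. Orthonormality implies $s+s'\le1$, which proves Eq. (7).

*Sharpness.* On every ladder take one run of length 1 and one of length $\ell>1/d$, separated by an empty rung, with weights fixed by Eq. (S2). The two runs occupy orthogonal energy subspaces, so their trace norms add.

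Equation (S4) is an equality for the short run. For the long run at $z=0$, the eigenvalues are $2x\cos[j\pi/(\ell+2)]$ with $1\le j\le\ell+1$. The corner entries change the trace norm by at most $2|z|$. Hence $\|J_\ell\|_1/2\ell\to2x/\pi$, and $\|M(\mathbf n)\|_1\to g(s)$ as $\ell\to\infty$.

Finally, two unit vectors with $z$ component $\sqrt s$ and azimuths differing by $\chi$ have scalar product $s+(1-s)\cos\chi$. This can be made zero for every $s\le1/2$. Equality in Eq. (S3) then gives $S\to S_*(C,d)$.

### C. Separability

We use the average over $\chi$ of the local unitaries $e^{-i\chi\sigma_z/2}\otimes\sum_je^{ij\chi}|j\rangle\langle j|$. This averaging preserves separability. It keeps the populations and the coherences between $|{\uparrow},j+1\rangle$ and $|{\downarrow},j\rangle$, and removes all other matrix elements.

*Proof of Eq. (8).* Averaging the product vector $(|{\uparrow}\rangle+|{\downarrow}\rangle)\otimes\sum_{j=1}^{\ell+1}|j\rangle/\sqrt{2\ell}$ gives $\rho_\ell|_{C=1}+\eta_\ell/\ell$. Here $\eta_\ell$ is the equal mixture of $|{\uparrow},1\rangle$ and $|{\downarrow},\ell+1\rangle$.

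We have $\rho_\ell=C\rho_\ell|_{C=1}+(1-C)\rho_\ell|_{C=0}$, and the last state is diagonal. Thus $\rho_\ell+C\eta_\ell/\ell$ is separable. Summing with the weights of Eq. (S2) shows that $\rho+Cd\,\eta$ is separable for a separable state $\eta$.

*Proof of Eq. (9).* We let $E$ range over the real line. On the span of $|{\uparrow},j\rangle$ and $|{\downarrow},j+1\rangle$, the partial transpose of Eq. (1) is

$$
\frac12\begin{pmatrix}p_{j-1}&Cp_j\\Cp_j&p_{j+1}\end{pmatrix}.
$$

If $C>C_*$, its determinant is negative on a set of energies of positive measure, so the state is entangled [21]. If the support of $f$ has an endpoint, then $C_*=0$, and the state at $C=0$ is diagonal. It remains to treat $f>0$ everywhere and $0<C\le C_*$.

Define $\kappa=-2\ln C_*$ and $\zeta_j=\ln(p_{j-1}/p_j)$. Log-concavity and the definition of $C_*$ give

$$
0\le\kappa_j\equiv\zeta_{j+1}-\zeta_j=\ln\frac{p_j^2}{p_{j-1}p_{j+1}}\le\kappa .
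$$

Normalizability forces $\kappa>0$. For real $\zeta$, consider the product vectors

$$
\big(e^{\zeta/4}|{\uparrow}\rangle+e^{-\zeta/4}|{\downarrow}\rangle\big)\otimes\sum_jh_j(\zeta)|j\rangle,\qquad
h_j(\zeta)^2=\frac{\sqrt{p_{j-1}p_j}}2\,e^{-\kappa/8}\,\frac{e^{-(\zeta-\zeta_j)^2/2\kappa}}{\sqrt{2\pi\kappa}}, \tag{S5}
$$

with $h_j>0$. Integrate their projectors over $\zeta$ and apply the averaging above. The result is separable. Its populations are

$$
\int e^{\zeta/2}h_j^2\,d\zeta=\frac{p_{j-1}}2,\qquad\int e^{-\zeta/2}h_j^2\,d\zeta=\frac{p_j}2,
$$

which are those of Eq. (1). Its coherences are

$$
\int h_jh_{j+1}\,d\zeta=\frac{p_j}2\,e^{-\kappa_j/4-\kappa/8-\kappa_j^2/8\kappa}=\frac{p_j}2\,e^{-(\kappa+\kappa_j)^2/8\kappa}\ge\frac{p_j}2\,C_* .
$$

To lower each coherence to $Cp_j/2$, apply the local unitary $\sum_je^{i\chi_j}|j\rangle\langle j|$ with $\chi_{j+1}-\chi_j=\pm\beta_j$ and independent random signs. This multiplies the $j$th coherence by $\cos\beta_j$, which can be chosen freely. Equation (1) is therefore separable.

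### D. Construction of the filter and sorter

We use the following synthesis theorem [16,22]. Let $P$ and $Q$ be polynomials of degree at most $N$ with $|P|^2+|Q|^2=1$ on the unit circle. Then $N$ sections $e^{i\varphi\sigma_z/2}$, interleaved with fixed rotations, take $|{\uparrow}\rangle$ to

$$
e^{-iN\varphi/2}\big[P(e^{i\varphi})|{\uparrow}\rangle+Q(e^{i\varphi})|{\downarrow}\rangle\big],
$$

up to a constant phase.

We also use the Fejér-Riesz theorem: a nonnegative trigonometric polynomial of degree $N$ equals $|P(e^{i\varphi})|^2$ for a polynomial $P$ of degree $N$. It follows that any trigonometric polynomial with values in $[0,1]$ can be realized as a filter transmission.

*Proof of Eq. (10).* Set $\theta_0=2\pi/[1+(\lambda_{\max}/\lambda_{\min})^3]$, and choose the field integral so that $\theta=\theta_0$ at $\lambda_{\min}$. Since $\theta\propto\lambda^3$, we have $\theta_0\le\theta\le2\pi-\theta_0$ across the band. Thus, modulo $2\pi$,

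$$
|\varphi|<\theta_0/2\quad\Longrightarrow\quad\varphi(E_+)\in(0,\pi),\quad\varphi(E_-)\in(-\pi,0). \tag{S6}
$$

Within this window, the sign of $\sin\varphi$ separates the two components at every wavelength.

The origin of $\varphi$ can be shifted by fixed rotations. Averaged over this origin, the window contains a fraction $\theta_0/2\pi$ of the flux, so some choice gives at least that fraction.

For the filter transmission, take the Fejér mean of degree $K$ of the indicator of the window. Fejér means of an indicator lie in $[0,1]$ and converge to it away from its jumps.

For the sorter, let $H$ be the Fejér mean of degree $K$ of the indicator of $(0,\pi)$. We complete the pair $(H,1-H)$ to a unit vector in the manner of Ref. [23]. By the Fejér-Riesz theorem, $2H(1-H)=|D(e^{i\varphi})|^2$ with $\deg D\le2K$. Write $e^{-iK\varphi}D=D_1+iD_2$, where $D_1$ and $D_2$ are real trigonometric polynomials of degree at most $K$, and set

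$$
u=H+iD_1,\qquad v=1-H+iD_2 .
$$

Then $|u|^2+|v|^2=1$, and $2K$ sections realize this pair.

As $K\to\infty$, $u\to1$ on $(0,\pi)$ and $v\to1$ on $(-\pi,0)$. By Eq. (S6) and dominated convergence, Eq. (5) gives $X\to C$ and $Z\to1$, while $T$ tends to the flux fraction in the window. This proves Eq. (10).

*Proof of Eq. (11).* One section realizes $u=\cos(\varphi/2-\pi/4)$ and $v=\cos(\varphi/2+\pi/4)$. For any spectrum, Eq. (5) becomes

$$
X=\frac C2\,\overline{\cos\varphi+\sin(\theta/2)},\qquad Z=\overline{\cos\varphi\,\sin(\theta/2)} . \tag{S7}
$$

For the filter take the transmission $|P|^2$, with

$$
P=\frac{\sum_{j=1}^{N+1}c_j\,e^{i(j-1)\varphi}}{\sum_{j=1}^{N+1}c_j},\qquad c_j=\sin\frac{j\pi}{N+2}.
$$

Clearly $|P|\le1$. We take the incident $\varphi$ to be uniform modulo $2\pi$, which is the limit of many comb teeth. Then

$$
T=\frac{\sum c_j^2}{\big(\sum c_j\big)^2},\qquad\overline{\cos\varphi}=\frac{\sum c_jc_{j+1}}{\sum c_j^2}.
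$$

The required identities are $\sum c_j^2=(N+2)/2$, $\sum c_j=\cot[\pi/(2N+4)]$ and $c_{j-1}+c_{j+1}=2c_j\cos[\pi/(N+2)]$. Setting $\theta=\pi$ in Eq. (S7) gives Eq. (11).

### E. Limits on flux and coherence time

Let a source with spectrum $f_0$ and distinguishability $d_0$ pass through any filter, so that $Tf=f_0-f_{\rm lost}$. Here $f_{\rm lost}\ge0$ has integral $1-T$. The triangle inequality in Eq. (2) gives $Td\le d_0+1-T$, or

$$
T\le\frac{1+d_0}{1+d}.
$$

For a smooth source $d_0$ is negligible, so $d=1$ requires $T\le1/2$.

Finally, suppose that the coherence function $\int f(E)\,e^{-iEt/\hbar}\,dE$ vanishes for $|t|>\tau_c$. Bernstein's inequality in $L^1$ [24] then states that $\int|f'|\,dE\le\tau_c/\hbar$. Hence

$$
d\le\frac\Delta2\int|f'|\,dE\le\frac{\omega_m\tau_c}2 .
$$

The requirement $d>0.19$ from Eq. (7) therefore implies $\omega_m\tau_c>0.38$.
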